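# Smooth polytopes of large codegree: a proof at one vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickenstein and Nill proved that a smooth lattice $n$-polytope has codegree at least $(n+3)/2$ exactly when it is a strict Cayley polytope with more than $n/2+1$ summands, and exactly when its toric manifold is dual defective. We give a short elementary proof of the whole theorem by writing down a few lattice points next to one vertex. It needs no Ehrhart theory, adjunction theory or earlier classification. The same argument proves the Beltrametti–Sommese conjecture on $\mathbb Q$-normality for toric manifolds.

## 1. Introduction

Let $P\subset\mathbb R^n$ be a lattice polytope of dimension $n\ge1$. It is *smooth* if the primitive facet normals at each vertex form a lattice basis. Its *codegree* is the least positive integer $r$ such that $rP$ has an interior lattice point, and $\deg P=n+1-\operatorname{codeg}P$. Put
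$$c(P)=\sum_{F}(-1)^{n-\dim F}(\dim F+1)\operatorname{Vol}(F),$$
where $F$ runs over the nonempty faces and $\operatorname{Vol}$ is normalized volume.

For lattice polytopes $P_0,\dots,P_k\subset\mathbb R^m$, the *Cayley polytope* $P_0*\dots*P_k$ is the convex hull of the sets $P_i\times\{e_i\}$ in $\mathbb R^m\times\mathbb R^{k+1}$. It is *strict* if the $P_i$ have the same normal fan. Isomorphisms of polytopes preserve the affine lattices.

A smooth $P$ with $N$ lattice points defines a complex polarized toric manifold $(X,L)$, embedded in $\mathbb P^{N-1}$. Its *dual defect* is $\delta=N-2-\dim X^*$, where $X^*$ is the dual variety and $\dim\varnothing=-1$. The *spectral value* $\mu$ is the least $s$ for which $K_X+sL$ is pseudoeffective. The *nef value* $\tau$ is the least $s$ for which it is nef. One calls $P$ *$\mathbb Q$-normal* if $\mu=\tau$.

**Theorem A** (Dickenstein–Nill [DN, Theorem 1.6]). *For a smooth lattice polytope $P$ of dimension $n$, the following are equivalent.*

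- (i) $\operatorname{codeg}P\ge (n+3)/2$.
- (ii) *$P$ is isomorphic to a strict Cayley polytope $P_0*\dots*P_k$ with $k+1=\operatorname{codeg}P$, $k>n/2$, and $\dim P_i=\deg P$ for all $i$.*
- (iii) $\delta>0$.
- (iv) $c(P)=0$.

*If they hold, then $\delta=2\operatorname{codeg}P-2-n$ and $\mu=\operatorname{codeg}P=\tau$.*

### Previous proofs

The equivalence (iii)⇔(iv) is classical [GKZ]. The rest of the proof in [DN] has three parts.

1. Di Rocco [DR] classified dual defective toric manifolds, using the nef value morphism and results of Beltrametti, Fania and Sommese [BFS].
2. Dickenstein, Di Rocco and Piene [DDP] classified smooth $\mathbb Q$-normal polytopes of large codegree by adjunction theory.
3. Dickenstein and Nill proved (i)⇒(iv) by Ehrhart theory and binomial identities.

The simplest proof known to me replaces part 3 by the shorter argument of Dickenstein, Nill and Vergne [DNV]. It still obtains the Cayley structure from adjunction theory. A direct combinatorial derivation of that structure is asked for in [DN, §4].

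Two later results are related. Di Rocco, Haase, Nill and Paffenholz [DHNP] obtain a Cayley structure, not necessarily strict, for any lattice polytope with $\mu\ge(n+2)/2$. Their hypothesis is on $\mu$, which can be smaller than the codegree. Furukawa and Ito [FI] describe the dual defect of arbitrary toric varieties through Cayley sums, but their description does not involve the codegree.

### What is new

Section 3 replaces all three parts by one lemma about an edge of length one, followed by three explicit cases. Its proof of (i)⇔(ii) uses only convexity and the definition of smoothness. A few more lines give the following.

**Theorem B.** *If $P$ is smooth and $\mu>(n+1)/2$, then $P$ is isomorphic to a strict Cayley polytope $P_0*\dots*P_k$ with $k\ge n/2$, and $\mu=\tau=\operatorname{codeg}P=k+1$.*

This is the toric case of a conjecture of Beltrametti and Sommese [BS, Conjecture 7.1.8]. It was proved for $\mu>(n+2)/2$ in [DN]. Araujo and Monsôres [AM, Conjecture 5 and Remark 6] showed that the conjecture would imply this classification. To my knowledge the remaining range was open.

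Dickenstein and Nill also prove an Ehrhart identity for all simple lattice polytopes [DN, Theorem 2.1]. We do not need it, but Section 5 gives a short proof of it in full generality.

## 2. Conventions and two classical facts

Until Section 5, $P$ is smooth. Choose a vertex and use the lattice distances from the $n$ facets through it as coordinates. In these *vertex coordinates*,
$$0,e_1,\dots,e_n\in P\subset\mathbb R^n_{\ge0}.$$
Call a facet *far* if it does not contain $0$. A far facet has an inequality $a\cdot x\le b$, with $a\in\mathbb Z^n$ primitive and $b\ge1$ an integer. Write $\mathbf 1=(1,\dots,1)$.

The polytope of $K_X+sL$ is
$$Q_s=\{y:\ y_i\ge1\text{ for all }i,\quad a\cdot y\le sb-1\text{ for all far facets}\}.$$
By the standard toric dictionary (see [DHNP, §§1, 4]):

- $\mu$ is the least $s$ with $Q_s\neq\varnothing$;
- $\tau$ is the least $s$ such that $\mathbf 1\in Q_s$ in the coordinates of every vertex.

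In particular, $\mu\le\tau$ and $\mu\le\operatorname{codeg}P$.

Since $0\in P$, a nonnegative combination of points of $P$ with total weight at most $s$ lies in $sP$. Suppose that $y\in sP$ has all coordinates at least $1$. Every far facet satisfies $a\cdot y\le sb$ and $b\ge1$, so
$$y\in Q_{s+1},\qquad\text{and}\qquad \operatorname{codeg}P\le\lfloor s\rfloor+1\ \text{ if }y\in\mathbb Z^n. \tag{1}$$

We use two classical facts about $X^*$, and include their proofs for completeness. Let $V$ be the span of the monomials $t^u$ with $u\in P\cap\mathbb Z^n$. Let $W\subset V$ consist of the polynomials whose value and gradient vanish at $t=\mathbf 1$. Let $H(f)$ be the Hessian matrix of $f$ at $\mathbf 1$.

**Fact 1** (Katz's dimension formula; see [GKZ, Ch. 1, §5]). $\ \delta=n-\max_{f\in W}\operatorname{rank}H(f)$.

*Proof.* The affine cone over $X^*$ is the closure of the image of the action map $(\mathbb C^*)^n\times W\to V$. By generic smoothness and equivariance, its dimension is the largest rank of the differential at a point $(\mathbf 1,f)$. The image of this differential is spanned by $W$ and the polynomials $t_i\partial_if$.

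Taking value and gradient at $\mathbf 1$ identifies $V/W$ with $\mathbb C^{n+1}$. It sends $t_i\partial_i f$ to $0$ followed by the $i$th row of $H(f)$. Hence $\dim X^*+1=(N-n-1)+\max\operatorname{rank}H(f)$. ∎

**Fact 2** ([GKZ, Ch. 9, Theorem 2.8]; this proof is as in [DR]). *$\delta>0$ if and only if $c(P)=0$.*

*Proof.* Let $J$ be the first jet bundle of $L$. The projectivized kernel of the surjection $V\otimes\mathcal O_X\to J$ has dimension $N-2$ and maps onto $X^*$. The top power of the pulled-back hyperplane class has degree $c_n(J)$. So $\delta>0$ if and only if $c_n(J)=0$. (If the kernel is zero, both statements hold.)

The sequence $0\to\Omega_X\otimes L\to J\to L\to0$ gives $c_n(J)=\sum_j(j+1)c_{n-j}(\Omega_X)L^j$. If $X_F$ denotes the orbit closure of a $j$-dimensional face $F$, then $c_{n-j}(\Omega_X)=(-1)^{n-j}\sum_{\dim F=j}[X_F]$ and $L^j\cdot X_F=\operatorname{Vol}(F)$. Thus $c_n(J)=c(P)$. ∎

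## 3. Proof of Theorem A

Fix coordinates at any vertex.

**Lemma.** *If $2e_i\notin P$, then $e_i$ lies on exactly one far facet. This facet has the form $a\cdot x\le1$, and*
$$e_j+(1-a_j)e_i\in P\qquad\text{for all }j\ne i.$$

*Proof.* The edge from $0$ in direction $e_i$ ends at $e_i$, so $e_i$ is a vertex. It lies on the $n-1$ facets $x_j=0$ with $j\ne i$, and on one far facet $a\cdot x\le b$. Smoothness at $e_i$ gives $a_i=\pm1$. Since $a_i=b\ge1$, we get $a_i=b=1$. The edge at $e_i$ that leaves the facet $x_j=0$ has primitive direction $e_j-a_je_i$. Take one lattice step along it. ∎

For a far facet of the form $a\cdot x\le 1$, all $a_j\le1$, because $e_j\in P$. Call $\{i:a_i=1\}$ its *block*. If $i$ is in the block, then $e_i$ lies on the facet and $2e_i\notin P$, so the Lemma applies to this facet. There are three consequences.

- **(a)** Blocks of different facets are disjoint.
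- **(b)** $e_i+e_j\in P$ unless some block contains both $i$ and $j$. Here $i=j$ is allowed.
- **(c)** If $i$ is in the block of $a\cdot x\le1$ and $a_j<0$, then $e_j+2e_i\in P$.

Statement (a) is the uniqueness in the Lemma. For (b), if $2e_i$ and $2e_j$ both lie in $P$, take their midpoint. Otherwise, say $2e_i\notin P$. Then $i$ lies in the block of some facet $a\cdot x\le1$. If $j$ is outside that block, then $a_j\le0$, so $e_j+e_i$ lies on the segment from $e_j$ to $e_j+(1-a_j)e_i$. The same segment gives (c).

We now distinguish three cases, which cover all possibilities.

### Case I: every block has at most $n/2$ elements

By (a), we can number the coordinates so that each block is an interval. Let $\sigma$ be the cyclic shift of $\{1,\dots,n\}$ by $\lfloor n/2\rfloor$. Since $|\sigma(i)-i|\ge\lfloor n/2\rfloor$, no block contains both $i$ and $\sigma(i)$. By (b), $e_i+e_{\sigma(i)}\in P$. Hence
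$$\mathbf 1=\tfrac12\sum_{i=1}^n(e_i+e_{\sigma(i)})\in\tfrac n2P, \tag{2}$$
and (1) gives $\operatorname{codeg}P\le n/2+1$.

The same lattice points show that
$$f=\sum_{i=1}^n(t_i-1)(t_{\sigma(i)}-1)\in W.$$
Its Hessian is $\Pi+\Pi^{-1}$, where $\Pi$ is the permutation matrix of $\sigma$. The order of $\Pi$ is $2$ or odd, so no eigenvalue $\zeta$ of $\Pi$ satisfies $\zeta+\zeta^{-1}=0$. Thus $H(f)$ is invertible, and $\delta=0$ by Fact 1.

### Notation for the other two cases

Now some facet $a\cdot x\le 1$ has a block of size $k>n/2$. Number the coordinates so that this block is $\{1,\dots,k\}$, and put $m=n-k$. By (a) and (b),
$$p_i=e_i+e_{k+i}\in P\quad(1\le i\le m),\qquad g=\sum_{i=1}^m(t_i-1)(t_{k+i}-1)\in W.$$
The Hessian $H(g)$ has rank $2m$. The coefficients $a_{k+1},\dots,a_n$ are all at most $0$.

### Case II: one of these coefficients is negative

Say $a_n<0$. By (c), $e_n+2e_i\in P$ for all $i\le k$. Hence
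$$y=\sum_{i=1}^{m-1}p_i+\tfrac12\sum_{i=m}^{k}(e_n+2e_i)=\Bigl(1,\dots,1,\tfrac{k-m+1}2\Bigr)\in\tfrac{n-1}2P. \tag{3}$$
The last coordinate is at least $1$, because $k>m$. Both $y$ and $y+\frac12e_n$ lie in $\frac n2P$, and one of them is a lattice point. So (1) gives $\operatorname{codeg}P\le n/2+1$.

The same lattice points show that
$$f=g+t_n\sum_{i=m+1}^k(t_i-1)^2\in W.$$
In the variables $z_i=t_i-1$, its quadratic part is $\sum_{i=1}^m z_iz_{k+i}+\sum_{i=m+1}^kz_i^2$. This form is nondegenerate, so $\delta=0$.

### Case III: the facet is $x_1+\dots+x_k\le1$

This case, including the construction of the $p_i$ and $g$, uses only $k\ge n/2$.

*The Cayley structure.* Put $x_0=1-x_1-\dots-x_k$, and call the facets $x_0=0,\dots,x_k=0$ *special*. At a vertex of $P$, the numbers $x_0,\dots,x_k$ are nonnegative integers with sum $1$. So each vertex lies on exactly $k$ special facets and $m$ others.

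Let $P_i$ be the face $P\cap\{x_i=1\}$, for $0\le i\le k$, viewed in $\mathbb R^m$ through the last $m$ coordinates. These faces contain all the vertices, so $P\cong P_0*\dots*P_k$. Each $P_i$ is a nonempty intersection of $k$ facets of a simple polytope, and so has dimension $m$.

The normal cone of $P_i$ at a vertex $v$ is spanned by the normals of the $m$ nonspecial facets through $v$, restricted to $\mathbb R^m$. For $j\in\{0,\dots,k\}$ with $j\ne i$, follow the edge of $P$ at $v$ that leaves the facet $x_j=0$. It ends at a vertex of $P_j$ lying on the same $m$ nonspecial facets. So all the $P_i$ have the same normal fan.

*The invariants.* Any $y\in Q_s$ satisfies $k\le y_1+\dots+y_k\le s-1$, so $\mu\ge k+1$. On the other hand,
$$\mathbf 1=\sum_{i=1}^mp_i+\sum_{i=m+1}^ke_i\in kP.$$
This holds in the coordinates of every vertex. Indeed, at each vertex $k$ of the functions $x_0,\dots,x_k$ are coordinates, and the remaining special facet says that their sum is at most $1$. By (1), both $\operatorname{codeg}P$ and $\tau$ are at most $k+1$. Both are at least $\mu$, so
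$$\mu=\tau=\operatorname{codeg}P=k+1,\qquad \deg P=m.$$

*The defect.* Every $f\in V$ has total degree at most one in $t_1,\dots,t_k$. So the upper left $k\times k$ submatrix of $H(f)$ vanishes, and $\operatorname{rank}H(f)\le2m$. Equality holds for $g$. By Fact 1,
$$\delta=n-2m=2k-n=2\operatorname{codeg}P-2-n.$$

### Conclusion

In Cases I and II we found $\operatorname{codeg}P\le n/2+1$ and $\delta=0$, so (i), (ii) and (iii) all fail. In Case III, with $k>n/2$, they all hold, and $\delta$, $\mu$ and $\tau$ have the stated values. Fact 2 gives (iii)⇔(iv). ∎

## 4. Proof of Theorem B

Assume $\mu>(n+1)/2$. Case II cannot occur, because (3) and (1) would give $\mu\le(n+1)/2$. In Case III we are done.

In Case I, we have $\mathbf 1\notin Q_{(n+1)/2}$, since this set is empty. Together with (2), this gives a far facet with
$$\tfrac{n+1}2\,b-1<a\cdot\mathbf 1\le\tfrac n2\,b.$$
Hence $b=1$. If $S$ is the block of this facet, then
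$$\tfrac{n-1}2<a\cdot\mathbf 1\le|S|\le\tfrac n2.$$
Both middle terms are integers, so both equal $n/2$. It follows that $a_j=0$ for all $j\notin S$. After renumbering, the facet is $x_1+\dots+x_k\le1$ with $k=n/2$, and the argument of Case III applies. ∎

## 5. The Ehrhart identity for simple polytopes

For a nonempty face $F$ of a lattice polytope, write
$$E_F(z)=\sum_{r\ge0}|rF\cap\mathbb Z^n|\,z^r=\frac{h_F^*(z)}{(1-z)^{\dim F+1}},\qquad h^*_F(z)=\sum_i h_i^*(F)z^i.$$
We use the standard facts that $h_F^*$ is a polynomial of degree $\deg F$ and that $h_F^*(1)=\operatorname{Vol}(F)$ [BR, Chs. 3–4]. The codegree of a face is defined using relative interiors.

**Theorem C** ([DN, Theorem 2.1]). *Let $P$ be a simple lattice polytope of dimension $n$ and degree $d<n$. Then*
$$\sum_{F}(-1)^{\dim F}\Bigl((n-d)\,h^*_{n-d}(F)+(\dim F+1)\sum_{i<n-d}h_i^*(F)\Bigr)=0. \tag{4}$$
*If $d<n-d$, then $c(P)=0$.*

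The face count below is the one used in [DN] and [DNV]. Applying it to the derivative of the Ehrhart series removes their binomial computations.

*Proof.* Let $G$ be a face of dimension $p$. At a vertex of $G$, exactly $n-p$ edges leave $G$. Add their other endpoints to a relatively interior lattice point of $rG$. The sum is interior to $(r+n-p)P$, because no facet contains $G$ and all these endpoints. Hence
$$\operatorname{codeg}G+n-p\ge n+1-d,\qquad\text{that is,}\qquad\deg G\le d. \tag{5}$$

Let $I_G(z)=\sum_{r\ge1}|\operatorname{relint}(rG)\cap\mathbb Z^n|\,z^r$. Then $E_F=1+\sum_{G\subseteq F}I_G$, so $E_F'=\sum_{G\subseteq F}I_G'$. Since $P$ is simple, $G$ lies in $\binom{n-p}{i}$ faces of dimension $p+i$. The binomial theorem therefore gives
$$\sum_F(z-1)^{\dim F+1}E_F'(z)=\sum_G(z-1)^{\dim G+1}z^{\,n-\dim G}\,I_G'(z).$$
By (5), the right side is divisible by $z^{n-d}$. The left side equals
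$$-\sum_F(-1)^{\dim F}\Bigl((h_F^*)'(z)+(\dim F+1)\frac{h_F^*(z)}{1-z}\Bigr).$$
The vanishing of its coefficient of $z^{n-d-1}$ is (4).

If $d<n-d$, then (5) shows that every $h_F^*$ has degree less than $n-d$. The bracket in (4) is then $(\dim F+1)\operatorname{Vol}(F)$, so $c(P)=0$. ∎
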